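\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pzero}{Player~$0$}
\newcommand{\pone}{Player~$1$}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The Quantitative $\mu$-Calculus by Threshold Games]
{Model Checking the Quantitative $\mu$-Calculus on Linear Hybrid
Systems by Threshold Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

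\begin{abstract}
Fischer and Kaiser proved that the value of a formula of the
quantitative $\mu$-calculus on an initialised linear hybrid system can
be approximated with arbitrary precision, and that it is decidable
whether this value is infinite. We give a short proof of their theorem
from classical facts about timed automata and qualitative games.
Comparing the value with a threshold is an ordinary parity game on the
region graph, and a pumping argument bounds all finite values. The
algorithm is then a binary search. It needs neither discrete strategies
nor counter parity games, and it lowers the complexity from
\textsc{8EXPTIME} to \textsc{EXPTIME}, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A hybrid system combines finite control with variables that change
continuously over time. Temporal properties of such systems are
undecidable in general, but they can be checked for \emph{initialised
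linear} systems, in which each variable has a constant rate in each
location and is reset whenever its rate changes \cite{HKPV98}. The
quantitative $\mu$-calculus \cite{FGK10} asks for more than a truth
value. Its formulae evaluate to real numbers or to $\pm\infty$, and they
express, for instance, how large a variable can become while the system
stays safe.

Fischer and Kaiser \cite{FK11,FK12} showed that on initialised linear
systems one can recognise the infinite values and approximate the finite
ones. Their proof passes to a parity game with real payoffs, shows that
both players can stay close to integer delays, and so arrives at a game
with counters. This last game is solved by the algorithm of Berwanger,
Kaiser and Le{\ss}enich \cite{BKL12}, which in turn rests on games with
imperfect information and imperfect recall. The resulting procedure runs
in \textsc{8EXPTIME}, and we know of no substantially different proof.

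The proof below dispenses with real payoffs, with the discretisation and
with counter games. Once a threshold $c$ is fixed, comparing the value
with $c$ is a qualitative question about a timed automaton. Binary
search therefore suffices as soon as we have a bound on finite values,
and finding this bound is the only real difficulty. For large $c$, the
minimising player just has to make sure that the clock read at the end
of the play is small. We let him declare which clocks he regards as
small, and only forbid him to keep a clock in this set forever, without
a reset, while time diverges. This is a finite Streett game in which $c$
no longer occurs. A finite-memory winning strategy in it keeps the
declared clocks below an explicit bound.

Each of the techniques involved has a history. Thresholds reduce
multi-valued to two-valued model checking over finite lattices
\cite{KP02,BG04}. Turning initialised variables into clocks is standard
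\cite{HKPV98} and is also a step in \cite{FK12}, and so is the use of an
extra clock to observe the divergence of time in timed games
\cite{AFHMS03}. Replacing a bound by an $\omega$-regular condition and
recovering it from a finite-memory strategy is a known method for
boundedness problems \cite{CL08,KPV09,FZ14,Boj15}. It underlies
\cite{BKL12} as well, and it has been applied to window objectives in
timed games \cite{MRS22}. Our Streett game is closest in spirit to
Boja\'nczyk's limitedness game \cite{Boj15}. What we add is a game of
perfect information that applies this method directly to the dense-time
problem, unbounded delays included. We use no result of
\cite{FGK10,FK11,FK12,BKL12}. The results we do cite concern qualitative
games and clock regions, and are stated where they are needed.

\textbf{Organisation.}
Section~\ref{sec:hybrid} fixes the systems and the logic and states the
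theorem. Section~\ref{sec:threshold} introduces the threshold games
$\calG_c$, and Section~\ref{sec:basic} solves them on the region graph.
In Section~\ref{sec:limit} we define the limit game $\calH$ and derive
the bound $B$. Section~\ref{sec:conclusion} assembles the algorithm. The
central argument is the following chain.
\[
  \text{value}<\infty \ \leadsto\
  \text{\pone\ wins some } \calG_c \ \leadsto\
  \text{wins } \calH \ \leadsto\
  \text{wins } \calG_B \ \leadsto\
  \text{value}\le B.
\]

\section{Hybrid Systems and the Logic}\label{sec:hybrid}

We work with the model of \cite{FK12}. As a system is the input of an
algorithm, it is finite and its numerical data are rational or
$\pm\infty$. Delays are arbitrary non-negative reals.

\begin{defi}
A \emph{linear hybrid system}
$\calK=(V,E,\{P_j\}_{j\in J},\lambda,\delta)$ with variables
$y_1,\dots,y_M$ consists of a graph $(V,E)$ of locations and
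transitions, predicates $P_j\colon V\to\setQ\cup\{\pm\infty\}$, rates
$\delta_i(v)\in\setQ$ for $v\in V$ and $1\le i\le M$, and a finite set
$\lambda(e)$ of labels for each $e\in E$. A \emph{label} $(I,\ol C,R)$
consists of a time interval $I\subseteq[0,\infty)$, constraint intervals
$C_1,\dots,C_M$ and a reset set $R\subseteq\{1,\dots,M\}$. The system is
\emph{initialised} if $\delta_i(v)\ne\delta_i(v')$ implies $i\in R$ for
every label $(I,\ol C,R)$ of every transition $(v,v')$.
\end{defi}

The set of \emph{states} is $S=V\times\setR^M$. A \emph{step} from
$(v,\ol y)$ is given by a transition $(v,v')$, a label
$(I,\ol C,R)\in\lambda(v,v')$ with $y_i\in C_i$ for all $i$, and a
\emph{delay} $t\in I$. It leads to the \emph{successor} $(v',\ol y')$,
where $y_i'=0$ for $i\in R$ and $y_i'=y_i+\delta_i(v)\,t$ otherwise. A
\emph{run} is a sequence of consecutive steps from the initial state
$s_0=(v_0,\ol 0)$, where $v_0$ is a given location. Rates may be zero or
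negative, intervals may be open or unbounded, and infinite runs of
finite duration are allowed.

\subsection{Quantitative $\mu$-Calculus}

Formulae are generated by the grammar
\[
 \phi ::= P_j \mid y_i \mid X \mid \neg\phi \mid \phi\lor\phi \mid
 \phi\land\phi \mid \Diamond\phi \mid \Box\phi \mid
 \mu X.\phi \mid \nu X.\phi ,
\]
where $X$ occurs only positively in the body of $\mu X$ or $\nu X$.
Given functions $S\to[-\infty,\infty]$ for its free fixed-point
variables, a formula $\phi$ denotes a function
$\sem\phi\colon S\to[-\infty,\infty]$. At a state $(v,\ol y)$, the atoms
$P_j$ and $y_i$ have the values $P_j(v)$ and $y_i$. Negation changes the
sign, $\lor$ and $\land$ are maximum and minimum, and $\Diamond$ and
$\Box$ are supremum and infimum over all successors, with
$\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. Finally, $\mu$ and
$\nu$ are the least and greatest fixed points in the pointwise order.

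Negation reverses the order, so the usual dualities hold. We may thus
assume that negation occurs only in the \emph{literals}
$P_j,\neg P_j,y_i,\neg y_i$, and that no fixed-point variable is bound
twice.

\begin{exa}\label{ex:loop}
Take one location, one variable $y_1$ of rate $1$, and a loop with time
interval $(0,1)$, no constraint and no reset. At $s_0$, the formula
$\mu X.(y_1\lor\Diamond X)$ has value $\infty$, whereas
$\mu X.(y_1\lor\Box X)$ has value $0$. The formula $\Diamond y_1$ has
value $1$, although no successor attains it.
\end{exa}

We prove the main theorem of \cite{FK12}, with a better complexity
bound.

\begin{thm}\label{thm:main}
Given an initialised linear hybrid system $\calK$ with initial state
$s_0$, a closed formula $\phi$ and an integer $n>0$, one can decide
whether $\sem\phi(s_0)=\infty$ and whether $\sem\phi(s_0)=-\infty$, and
otherwise compute $r\in\setQ$ with $|\sem\phi(s_0)-r|<\frac1n$. This
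takes exponential time, with all numbers, including $n$, written in
binary.
\end{thm}

From now on $\calK$, $s_0$ and $\phi$ are fixed as in the theorem.

\section{Threshold Games}\label{sec:threshold}

For $c\in\setR$, the \emph{threshold game} $\calG_c$ is the classical
model-checking game for $\phi$ in which a literal counts as true when
its value is at least $c$. In detail, it is played as follows.

\textbf{Positions.}
A position is a pair $(\psi,s)$ of a subformula of $\phi$ and a state.
It belongs to \pone\ if $\psi$ is a conjunction or begins with $\Box$,
and to \pzero\ otherwise. Plays start in $(\phi,s_0)$.

\textbf{Moves.}
At $(\psi_1\lor\psi_2,s)$ and $(\psi_1\land\psi_2,s)$, the owner chooses
$(\psi_1,s)$ or $(\psi_2,s)$. At $(\Diamond\psi,s)$ and $(\Box\psi,s)$,
the owner chooses a step from $s$ to some $s'$, and the play goes on in
$(\psi,s')$. From $(\mu X.\psi,s)$ or $(\nu X.\psi,s)$, and likewise
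from $(X,s)$, the only move is to $(\psi,s)$. Positions with a literal
have no moves.

\textbf{Priorities.}
The priority of $(\psi,s)$ depends only on $\psi$. It is even for
$\nu$-variables and odd for $\mu$-variables, and outer variables have
smaller priorities than inner ones. All other subformulae share one
larger priority. At most $|\phi|$ different priorities occur.

\textbf{Winning.}
\pzero\ wins at $(\alpha,s)$, for a literal $\alpha$, if
$\sem\alpha(s)\ge c$, and otherwise \pone\ does. A player who has no
step at a modality loses. An infinite play is won by \pzero\ if the
least priority seen infinitely often is even, and by \pone\ if it is
odd. A player \emph{wins the game} if he or she has a winning strategy
from the initial position.

Write $\|\psi\|_c\subseteq S$ for the classical, two-valued semantics of
$\psi$ when each literal $\alpha$ is read as the atomic proposition
$\{s:\sem\alpha(s)\ge c\}$. Classical model-checking games are correct
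on transition systems of any cardinality \cite{EJ91,GTW02}. That is,
\pzero\ wins $\calG_c$ if $s_0\in\|\phi\|_c$, and \pone\ wins it
otherwise.

\begin{lem}\label{lem:threshold}
If \pzero\ wins $\calG_c$, then $\sem\phi(s_0)\ge c$. If \pone\ wins
$\calG_c$, then $\sem\phi(s_0)\le c$.
\end{lem}

\begin{proof}
Say that $A\subseteq S$ \emph{cuts} a function $f$ if $f\ge c$ on $A$
and $f\le c$ outside $A$. If $A_k$ cuts $f_k$ for all $k$ in some index
set, then
\begin{equation}\label{eq:cut}
 \textstyle\bigcup_k A_k \text{ cuts } \sup_k f_k
 \quad\text{and}\quad
 \bigcap_k A_k \text{ cuts } \inf_k f_k .
\end{equation}
We show by induction on $\psi$ that $\|\psi\|_c$ cuts $\sem\psi$,
provided that the set assigned to each free variable cuts the function
assigned to it. For literals and variables there is nothing to prove,
and $\lor$ and $\land$ are covered by \eqref{eq:cut}. If some successor
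of $s$ lies in $\|\psi\|_c$, then $\sem{\Diamond\psi}(s)\ge c$, and if
none does, then $\sem{\Diamond\psi}(s)\le c$. For $\mu X.\psi$, compute
both least fixed points by transfinite iteration, starting from
$\emptyset$ and from the constant function $-\infty$. At every stage the
set cuts the function, by the induction hypothesis at successor stages
and by \eqref{eq:cut} at limit stages. It remains to take a stage at
which both iterations are stationary. The cases of $\Box$ and $\nu$ are
dual.
\end{proof}

When the value equals $c$, either player may be the winner. For example,
\pone\ wins $\calG_1$ for the formula $\Diamond y_1$ of
Example~\ref{ex:loop}. This causes no harm in a binary search.

\section{Basic Properties of Threshold Games}\label{sec:basic}

In this section we describe the states by clocks and then pass to a
finite quotient.

\subsection{Replacing Variables by Clocks}

Along a run we keep clocks $x_0,\dots,x_M$, all initially $0$. A step
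sets some of them to $0$ and adds its delay to the others. For $i\ge1$,
the clock $x_i$ is set to $0$ when $i\in R$. The clock $x_0$ is set to
$0$ when $x_0\ge1$ holds before the step, and such a step is called a
\emph{tick}.

In every state $(v,\ol y)$ of a run we have
\[
  y_i=\delta_i(v)\,x_i \qquad (1\le i\le M).
\]
Indeed, both sides are $0$ initially and after a reset of $y_i$. Any
other step increases both sides by $\delta_i(v)\,t$, because $\calK$ is
initialised and so the rate does not change. We may therefore play
$\calG_c$ on \emph{clock states} $(v,x_0,\dots,x_M)$, reading
$\delta_i(v)\,x_i$ for $y_i$ in constraints and literals. This changes
neither the available moves nor the winner of any play, and we do so
from now on.

\begin{lem}\label{lem:ticks}
The delays of a run with infinitely many ticks have an infinite sum. If
a finite segment of a run has at most $j$ ticks and all its delays are
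at most $D$, then their sum is at most $(j+1)(2D+1)$.
\end{lem}

\begin{proof}
Between two consecutive ticks, $x_0$ grows from $0$ to at least $1$,
which gives the first claim. In a segment without ticks, $x_0$ is never
reset and is below $1$ before the last step, so the delays sum to at
most $1+D$. The segment in the second claim consists of at most $j+1$
such segments and at most $j$ ticks.
\end{proof}

\subsection{Passing to Regions}

The \emph{constants} of $\calK$ are the number $1$, the finite endpoints
of the time intervals, and the finite endpoints of the intervals
$C_i/\delta_i(v)$, where $C_i$ is a constraint on a transition leaving
$v$ and $\delta_i(v)\neq0$. Let $d$ be a common denominator of the
constants and $L$ an integer upper bound on them. A step is \emph{long}
if its delay exceeds $L$.

We recall the region equivalence of Alur and Dill \cite{AD94}, with time
unit $1/d$. Two vectors of $k$ clocks satisfy $\ol x\sim\ol x'$ if
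\begin{itemize}
\item for each $i$, either $x_i,x_i'>L$, or $dx_i$ and $dx_i'$ have the
  same floor and the same ceiling, and
\item for all $i,j$ with $x_i,x_j\le L$, the fractional parts of
  $dx_i,dx_j$ are ordered in the same way as those of $dx_i',dx_j'$.
\end{itemize}
This equivalence has at most $k!\,2^k(2dL+2)^k$ classes and is preserved
by setting clocks to $0$. Moreover, if $\ol x\sim\ol x'$ and $t\ge0$,
then $\ol x+t\sim\ol x'+t'$ for some $t'\ge0$. The classes, and the
effect of delays and resets on them, can be computed in time polynomial
in the bound just given \cite{AD94}. Two clock states are equivalent if
they have the same location and equivalent clocks, and $[s]$ denotes the
class of $s$.

\begin{lem}\label{lem:lift}
Let $s\sim s'$, and let a step lead from $s$ to $u$. Then some step with
the same transition and label leads from $s'$ to a state $u'\sim u$, and
it is long if and only if the given step is. If it is long, its delay
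can be chosen to be any number above $L$.
\end{lem}

\begin{proof}
The states $s$ and $s'$ satisfy the same constraints and agree on
whether $x_0\ge1$. So the label $(I,\ol C,R)$ is available in $s'$, and
the same clocks are reset. Let $t$ be the given delay, and let $\ol x$
and $\ol x'$ be the clocks of $s$ and $s'$. Appending a new clock with
value $0$ to both keeps them equivalent, so
$(\ol x+t,t)\sim(\ol x'+t',t')$ for some $t'\ge0$. The last coordinate
shows that $t'\in I$, and that $t'>L$ exactly if $t>L$. Dropping it and
performing the resets gives $u'\sim u$. Finally, if $t>L$, then
$(L,\infty)\subseteq I$. Every delay above $L$ then leads to the same
class, namely the one in which the reset clocks are $0$ and all others
exceed $L$.
\end{proof}

The \emph{region arena} $\calA$ has the positions $(\psi,[s])$, with
owners and priorities as before. Its moves are the \emph{images} of the
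moves of $\calG_c$. The image of a move from $(\psi,s)$ to $(\psi',u)$
leads from $(\psi,[s])$ to $(\psi',[u])$, and it records the reset set
$R$, whether the move is a tick, and whether it is long. A move that is
not a step has $R=\emptyset$ and is neither a tick nor long. By
Lemma~\ref{lem:lift}, moves can be \emph{lifted}: every move of $\calA$
from $(\psi,[s])$ is the image of a move from $(\psi,s)$, and for a long
move we may prescribe any delay above $L$.

\begin{cor}\label{cor:solve}
For rational $c$, the winner of $\calG_c$ can be computed in time
exponential in the size of $\calK$, $\phi$ and $c$.
\end{cor}

\begin{proof}
Count the numbers $\pm c/\delta_i(v)$ with $\delta_i(v)\ne0$ among the
constants. Then the winner at a terminal position depends only on its
image, so $\calA$ becomes a finite parity game. Whoever wins it also
wins $\calG_c$, by lifting his or her own moves and taking the images of
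the opponent's. We can choose $d$ and $L$ with polynomially many bits,
so $\calA$ has exponential size and can be built in exponential time. A
parity game of size $N$ with $p$ priorities is determined and can be
solved in time $N^{O(p)}$ \cite{Zie98,GTW02}, and here $p\le|\phi|$.
\end{proof}

\section{The Limit Game}\label{sec:limit}

We now bound the finite values. In this section $d$, $L$ and $\calA$ are
chosen for the constants of $\calK$ alone, independently of any
threshold. Let $b$ be a positive integer greater than all
$|\delta_i(v)|$ and all finite $|P_j(v)|$.

Consider the terminal positions of $\calG_c$ for $c\ge b$. A position
with location $v$, and also its image, \emph{tests} clock $i$ if its
formula is $y_i$ and $\delta_i(v)>0$, or its formula is $\neg y_i$ and
$\delta_i(v)<0$. \pone\ wins there exactly if $|\delta_i(v)|\,x_i<c$. At
all other terminal positions, the winner is determined by the image in
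$\calA$ and is the same for all $c\ge b$. This is because either a
player is stuck at a modality, or the literal is $P_j$ or $\neg P_j$
with value $\infty$, or its value is less than $b$.

\begin{defi}
The \emph{limit game} $\calH$ is played in rounds. A round starts in a
position $(p,T)$, where $p$ is a position of $\calA$ and
$T\subseteq\{1,\dots,M\}$ is the set of clocks that \pone\ declares
small. Initially $p=(\phi,[s_0])$ and $T=\{1,\dots,M\}$. First the owner
of $p$ chooses a move $e$ of $\calA$, say to $p'$ with reset set $R$.
Then, in the intermediate position $(e,T)$, \pone\ chooses a set
\[
  T'\subseteq R \quad\text{if $e$ is a long move of \pzero,}
  \qquad
  T'\subseteq T\cup R \quad\text{otherwise.}
\]
The next round starts in $(p',T')$.

If the play ends in $(p,T)$ and $p$ tests clock $i$, then \pone\ wins
exactly if $i\in T$. Other finite plays have the same winner as in
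$\calG_c$ for $c\ge b$. \pone\ wins an infinite play exactly if both of
the following hold.
\begin{enumerate}
\item[(i)] The least priority seen infinitely often is odd.
\item[(ii)] If there are infinitely many ticks, then for every
  $i\in\{1,\dots,M\}$ there are infinitely many rounds with $i\in R$ or
  $i\notin T$.
\end{enumerate}
\end{defi}

\begin{exa}
Return to Example~\ref{ex:loop}. For $\mu X.(y_1\lor\Diamond X)$,
\pzero\ keeps producing ticks. By (ii), \pone\ must eventually remove
clock $1$ from $T$, and then she tests it and wins. For
$\mu X.(y_1\lor\Box X)$, the delays are chosen by \pone. He keeps
$x_0<1$, so there are no ticks, and he wins with $T=\{1\}$ throughout.
\end{exa}

\begin{lem}\label{lem:tolimit}
If \pone\ wins $\calG_c$ for some $c\ge b$, then he wins $\calH$.
\end{lem}

\begin{proof}
Fix $N>L$ such that $|\delta_i(v)|\,N\ge c$ whenever $\delta_i(v)\ne0$.
While playing $\calH$, \pone\ maintains a play of $\calG_c$ that follows
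his winning strategy. He plays the images of the moves of this strategy,
and he lifts the moves of \pzero, using the delay $N$ for long ones. He
always declares the set
\[
  T=\{\,i\ge1 : x_i<N\,\},
\]
where $\ol x$ are the current clocks in $\calG_c$. This agrees with the
initial position. It is legal because a clock that is not reset does not
decrease, and is at least $N$ after a long move of \pzero.

\pone\ wins the play of $\calG_c$. If it ends in a test of clock $i$,
then $|\delta_i(v)|\,x_i<c$, so $x_i<N$ and $i\in T$. Other finite plays
have the same winner in both games, and an infinite play inherits (i).
If there are infinitely many ticks, then by Lemma~\ref{lem:ticks} a
clock that is reset only finitely often eventually stays above $N$, and
hence outside $T$. This gives (ii).
\end{proof}

For the converse we use the classical memory bound for Streett games. A
\emph{Streett condition} with pairs $(Q_1,U_1),\dots,(Q_k,U_k)$ of sets
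of positions requires, for each $j$, that $U_j$ be visited infinitely
often if $Q_j$ is. A strategy has \emph{memory $m$} if its choices
depend only on the current position and on the state of a deterministic
automaton with at most $m$ states that reads the play.

\begin{thm}[\cite{BLV96,PP06}]\label{thm:streett}
If a player can enforce a Streett condition with $k$ pairs on a finite
arena, then he can do so by a strategy with memory $(k+2)!$.
\end{thm}

Sharper bounds are known, but we do not need them. The objective of
\pone\ in $\calH$ is a Streett condition with at most $k=|\phi|+M+1$
pairs. Condition (i) takes one pair for each even priority, asking for a
smaller odd one, and (ii) takes one pair for each clock. All of these
can be placed on the intermediate positions. After turning terminal
positions into loops, one more pair $(Q,\emptyset)$ excludes those that
\pone\ loses. Let $h$ be the number of positions $(p,T)$, and set
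\[
  m=(|\phi|+M+3)!\,,\qquad B=b\,(hm+1)(2L+3).
\]

\begin{lem}\label{lem:fromlimit}
If \pone\ wins $\calH$, then he wins $\calG_B$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:streett}, he has a winning strategy $\tau$ in
$\calH$ with memory $m$. While playing $\calG_B$, he maintains a play of
$\calH$ that follows $\tau$. He lifts the moves of $\tau$, using the
delay $L+1$ for long ones, takes the images of the moves of \pzero, and
lets $\tau$ choose the sets $T$. As $B\ge b$, he wins the play of
$\calG_B$ if it is infinite or ends without a test.

Suppose that it ends in a test of clock $i$, so that $i\in T$ at the
end. Consider the rounds after the last reset of $x_i$, or all rounds if
there is no such reset. The final value of $x_i$ is the sum of their
delays. In these rounds $i$ cannot enter $T$, so it belongs to $T$
throughout. Hence none of them contains a long move of \pzero, and all
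their delays are at most $L+1$.

At most $hm$ of these rounds are ticks. Otherwise two of the ticks would
start in the same position of $\calH$ with the same memory state.
Repeating forever the rounds from the first of them up to, but not
including, the second would give a play of $\calH$ that follows $\tau$.
This play has infinitely many ticks, and from some point on $i$ stays in
$T$ without being reset, contrary to (ii).

Lemma~\ref{lem:ticks} now yields $x_i\le(hm+1)(2L+3)$. Thus
$|\delta_i(v)|\,x_i<B$, and \pone\ wins.
\end{proof}

\begin{prop}\label{prop:bound}
Either $\sem\phi(s_0)=\infty$ or $\sem\phi(s_0)\le B$.
\end{prop}

\begin{proof}
If $\sem\phi(s_0)<\infty$, choose $c\ge b$ with $c>\sem\phi(s_0)$. By
Lemma~\ref{lem:threshold}, \pzero\ does not win $\calG_c$, so \pone\
does. By Lemmas~\ref{lem:tolimit} and~\ref{lem:fromlimit} he wins
$\calG_B$, and Lemma~\ref{lem:threshold} gives $\sem\phi(s_0)\le B$.
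\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the bounds of Proposition~\ref{prop:bound} for $\phi$ and for
the negation normal form of $\neg\phi$, and let $B$ be the larger one.
Then $\sem\phi(s_0)$ is $\pm\infty$ or lies in $[-B,B]$. Since $b$, $h$,
$m$ and $L$ are at most exponential, $B$ has polynomially many bits.

We solve threshold games by Corollary~\ref{cor:solve} and interpret the
results by Lemma~\ref{lem:threshold}. If \pzero\ wins $\calG_{B+1}$, the
value is $\infty$. If \pone\ wins $\calG_{-B-1}$, it is $-\infty$.
Otherwise the value lies in $[-B-1,B+1]$. In that case we repeatedly
solve $\calG_c$ for the midpoint $c$ of the current closed interval, and
keep the upper half if \pzero\ wins and the lower half if \pone\ wins.
After $\lceil\log_2((2B+2)n)\rceil$ halvings the interval has length at
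most $\frac1n$, and we output its midpoint. We have solved polynomially
many games, each for a threshold with polynomially many bits, so the
total time is exponential.
\end{proof}

The complexity cannot be improved, even for one variable and a fixed
formula. A \emph{countdown game} is played on a finite graph with
positive integer weights, from a given vertex and with a given integer
$z>0$. In each round the first player chooses a weight that occurs on an
edge leaving the current vertex, and the second player moves along such
an edge. The first player wins if the total weight reaches exactly $z$.
With numbers in binary, deciding the winner is \textsc{EXPTIME}-complete
\cite{JLS08}. To simulate the game, take a variable $y_1$ of rate $1$
that is never reset. For each edge of weight $w$ from $q$ to $q'$, add a
transition with delay $w$ from $q$ to a location $(q,w)$, and one with
delay $0$ from $(q,w)$ to $q'$. From each vertex $q$, add a transition
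with delay $0$ and constraint $y_1\in[z,z]$ to a location without
successors. The formula $\mu X.\Diamond\Box X$ has value $\infty$ if
\pzero\ can force the play into this last location, that is, if the
first player wins, and value $-\infty$ otherwise. Deciding whether the
value is $\infty$ is therefore \textsc{EXPTIME}-complete.

Fischer and Kaiser \cite{FK12} asked for the precise complexity of the
approximation problem, which is now settled. They also asked whether
finite values can be computed exactly, and our proof does not answer
this. Any computable bound on their denominators would turn the binary
search into an exact algorithm, but we have not shown that finite values
are rational.

\begin{thebibliography}{99}

\bibitem{AFHMS03}
L.~de Alfaro, M.~Faella, T.~A. Henzinger, R.~Majumdar and M.~Stoelinga.
The element of surprise in timed games.
In \emph{CONCUR 2003}, LNCS 2761. Springer, 2003.

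\bibitem{AD94}
R.~Alur and D.~L. Dill.
A theory of timed automata.
\emph{Theoretical Computer Science}, 126(2):183--235, 1994.

\bibitem{BKL12}
D.~Berwanger, {\L}.~Kaiser and S.~Le{\ss}enich.
Solving counter parity games.
In \emph{MFCS 2012}, LNCS 7464, pages 160--171. Springer, 2012.

\bibitem{Boj15}
M.~Boja\'nczyk.
Star height via games.
In \emph{LICS 2015}. Extended version: arXiv:1708.03603.

\bibitem{BG04}
G.~Bruns and P.~Godefroid.
Model checking with multi-valued logics.
In \emph{ICALP 2004}, LNCS 3142. Springer, 2004.

\bibitem{BLV96}
N.~Buhrke, H.~Lescow and J.~V\"oge.
Strategy construction in infinite games with Streett and Rabin chain
winning conditions.
In \emph{TACAS 1996}, LNCS 1055. Springer, 1996.

\bibitem{CL08}
T.~Colcombet and C.~L\"oding.
The nesting-depth of disjunctive $\mu$-calculus for tree languages and
the limitedness problem.
In \emph{CSL 2008}, pages 416--430. Springer, 2008.

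\bibitem{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS 1991}, pages 368--377. IEEE, 1991.

\bibitem{FZ14}
N.~Fijalkow and M.~Zimmermann.
Parity and Streett games with costs.
\emph{Logical Methods in Computer Science}, 10, 2014. arXiv:1207.0663.

\bibitem{FGK10}
D.~Fischer, E.~Gr\"adel and {\L}.~Kaiser.
Model checking games for the quantitative $\mu$-calculus.
\emph{Theory of Computing Systems}, 47(3):696--719, 2010.

\bibitem{FK11}
D.~Fischer and {\L}.~Kaiser.
Model checking the quantitative $\mu$-calculus on linear hybrid systems.
In \emph{ICALP 2011 (2)}, LNCS 6756, pages 404--415. Springer, 2011.

\bibitem{FK12}
D.~Fischer and {\L}.~Kaiser.
Model checking the quantitative $\mu$-calculus on linear hybrid systems.
\emph{Logical Methods in Computer Science}, 8(3:21), 2012.
arXiv:1209.1738.

\bibitem{GTW02}
E.~Gr\"adel, W.~Thomas and T.~Wilke, editors.
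\emph{Automata, Logics, and Infinite Games}.
LNCS 2500. Springer, 2002.

\bibitem{HKPV98}
T.~A. Henzinger, P.~W. Kopke, A.~Puri and P.~Varaiya.
What's decidable about hybrid automata?
\emph{Journal of Computer and System Sciences}, 57(1):94--124, 1998.

\bibitem{JLS08}
M.~Jurdzi\'nski, F.~Laroussinie and J.~Sproston.
Model checking probabilistic timed automata with one or two clocks.
\emph{Logical Methods in Computer Science}, 4(3:12), 2008.

\bibitem{KP02}
B.~Konikowska and W.~Penczek.
Reducing model checking from multi-valued CTL$^*$ to CTL$^*$.
In \emph{CONCUR 2002}, LNCS 2421. Springer, 2002.

\bibitem{KPV09}
O.~Kupferman, N.~Piterman and M.~Y. Vardi.
From liveness to promptness.
\emph{Formal Methods in System Design}, 34(2):83--103, 2009.

\bibitem{MRS22}
J.~C.~A. Main, M.~Randour and J.~Sproston.
Timed games with bounded window parity objectives.
arXiv:2205.04197, 2022.

\bibitem{PP06}
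N.~Piterman and A.~Pnueli.
Faster solutions of Rabin and Streett games.
In \emph{LICS 2006}, pages 275--284. IEEE, 2006.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata
on infinite trees.
\emph{Theoretical Computer Science}, 200:135--183, 1998.

\end{thebibliography}

\end{document}
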